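# Baseband Modulation Instability and Rogue Waves in Nonintegrable Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In integrable models, explicit rogue waves are found where the background has baseband modulation instability. We prove this correspondence in nonintegrable lattices. For the weakly coupled discrete nonlinear Schrödinger equation, with any smooth nonlinearity and any nonmarginal plane wave, an exact rogue wave exists if and only if baseband instability is present. On an unstable uniform background there are infinitely many such waves, in every dimension. With long-range coupling, their height can approach three times the background for the Kerr nonlinearity, and can be arbitrarily large for a saturable one.

## I. Introduction

Rogue waves are isolated events that rise from a wave train and then merge back into it. They were first studied in the ocean [1] and are now a standard subject in optics [2]. Their prototype is the Peregrine soliton of the focusing nonlinear Schrödinger equation (NLSE) [3].

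Their usual explanation is modulation instability (MI). Baronio, Chen, Grelu, Wabnitz and Conforti [4], building on Ref. [5], compared the known rational solutions of three integrable models with the MI spectra of their backgrounds. These solutions exist exactly when there is *baseband* MI, that is, gain at arbitrarily small sideband frequencies. The authors suggested that the same should hold in nonintegrable models. The correspondence has since been extended to $N$-component integrable systems [6] and to systems with gain at zero wavenumber [7]. These results rest on explicit solutions.

Outside integrability, the evidence for rogue waves on a background is mainly numerical [8,9]. Doubly localized solutions have been constructed rigorously for semilinear wave equations with variable coefficients [10,11], but on a zero background.

A basic test case is the discrete NLSE (DNLSE) of waveguide arrays [12]. Its integrable relative, the Ablowitz–Ladik lattice, has rational rogue waves [13]. Simulations show that small departures from integrability distort them strongly [14], and rigorous comparisons of the two lattices on a background cover finite times [15]. The closest result to ours is due to Charalampidis *et al.* [16]. They constructed quasiperiodic breathers on a background at weak coupling, and left open whether the DNLSE has solutions of Peregrine type.

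Here we prove that rogue waves exist precisely under baseband MI for the weakly coupled DNLSE. We then treat higher dimensions and long-range coupling. To our knowledge, this is the first proof of the criterion of Ref. [4] in a nonintegrable model.

Rational formulas cannot be expected, so we define a rogue wave by its localization. **A rogue wave on a plane wave $\psi^0$ is a solution $\psi\not\equiv\psi^0$ with $\psi-\psi^0\in C^1(\mathbb R;\ell^2)$ and**

$$\sum_n|\psi_n(\xi)-\psi^0_n(\xi)|^2\to0\qquad(\xi\to\pm\infty).$$

Such a wave is localized in both coordinates and leaves no radiation behind. The Peregrine soliton has the same property in $L^2$.

Below, $\|\cdot\|$ is the $\ell^2$ norm, $\|\cdot\|_2$ is the norm of $L^2(\ell^2)$, and $c,C$ are positive constants.

## II. Discrete NLSE

We write the DNLSE in the form

$$i\partial_\xi\psi_n+\varepsilon(\psi_{n+1}+\psi_{n-1}-2\psi_n)+f(|\psi_n|^2)\psi_n=0,\tag{1}$$

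where $n\in\mathbb Z$, $\xi$ is the propagation distance, $\varepsilon>0$, and $f$ is smooth and real. The background is $\psi_n^0=ae^{i(\omega n-\beta\xi)}$, with $a>0$ and $\beta=2\varepsilon(1-\cos\omega)-f(a^2)$. Put $\mu=a^2f'(a^2)$.

**Theorem 1.** *Fix $f,a,\omega$ with $\mu\cos\omega\ne0$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eq. (1) has a rogue wave on $\psi^0$ if and only if $\mu\cos\omega>0$.*

The map $\psi_n\mapsto(-1)^n\bar\psi_ne^{-4i\varepsilon\xi}$ changes $(f,\omega)$ into $(-f,\pi-\omega)$. Using also $n\mapsto-n$, we may assume in this section that $\mu>0$ and $0\le\omega\le\pi$.

Write $\psi_n=\psi_n^0r_ne^{i\theta_n}$, with $r_n^2=1+p_n$ and $\phi_n=\theta_{n+1}-\theta_n$. Equation (1) becomes

$$\partial_\xi\theta_n=\partial H/\partial p_n,\qquad\partial_\xi p_n=-\partial H/\partial\theta_n,\tag{2}$$

where

$$H=\sum_n\Big\{F(p_n)-2\varepsilon W(\phi_n)+2\varepsilon(r_nr_{n+1}-1)[\cos(\omega+\phi_n)-\cos\omega]-\varepsilon\cos\omega\,(r_{n+1}-r_n)^2\Big\},$$

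$$F(p)=\int_0^p[f(a^2(1+s))-f(a^2)]\,ds,\qquad W(\phi)=\cos\omega-\cos(\omega+\phi)-\phi\sin\omega.$$

**Linear stability.** For a sideband of wavenumber $\Omega\in[-\pi,\pi]$, the linearized equations are

$$(\partial_\xi+i\nu)\hat\theta=(\mu-D/2)\hat p,\qquad(\partial_\xi+i\nu)\hat p=2D\hat\theta,\tag{3}$$

with $D=2\varepsilon\cos\omega\,(1-\cos\Omega)$ and $\nu=2\varepsilon\sin\omega\sin\Omega$. The gain obeys the known formula [17]

$$G^2=D(2\mu-D).\tag{4}$$

MI is therefore always of baseband type, and occurs exactly when $\mu\cos\omega>0$. **The existence condition of Theorem 1 is the baseband MI condition.** We now prove the theorem.

**Stable backgrounds.** Let $\cos\omega<0$. Near the origin of $\ell^2\times\ell^2$, $H$ is smooth in $(p,\phi)$, and its quadratic part is at least

$$\tfrac12\mu\|p\|^2+\varepsilon|\cos\omega|\,\|\phi\|^2-2\varepsilon\sin\omega\,\|p\|\|\phi\|.$$

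This is positive definite if $2\varepsilon\sin^2\omega<\mu|\cos\omega|$. On a rogue wave, $H$ is conserved and tends to zero. Hence $\psi=\psi^0$ for large $|\xi|$, and then for all $\xi$ by uniqueness. No rogue wave exists.

**Localization.** From now on $\cos\omega>0$. For $2\varepsilon\cos\omega<\mu$, every nonzero sideband is unstable. This turns a finite-energy condition into decay.

**Lemma 1.** *Let $2\varepsilon\cos\omega<\mu$. Let $(\theta,p)$ solve (2) on $\mathbb R$, with all $p_n$ in a compact subset of $(-1,\infty)$ and $h=\|p\|^2+\|\phi\|^2$ integrable. After subtracting a constant from $\theta$, we have $\|\theta\|+\|p\|\to0$ as $\xi\to\pm\infty$. The same holds at $+\infty$, without subtraction, for such a solution on $[\xi_0,\infty)$ with $\theta(\xi_0)\in\ell^2$.*

*Proof.* The equations give $\|\partial_\xi\theta\|+\|\partial_\xi p\|\le C\sqrt h$. Thus $p,\phi\in H^1(\ell^2)$ and $\|p\|\to0$.

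Set $\hat\theta=\hat\phi/(e^{i\Omega}-1)$. Equations (3) hold with added sources $\hat g_1$ and $(1-e^{-i\Omega})\hat g_2$. Both $g_1$ and $g_2$ are quadratic remainders, so $|\hat g_j|\le\|g_j\|_{\ell^1}\le Ch$. Since $G\asymp|\Omega|$ and $D\asymp\Omega^2$, the functions $y_\pm=\hat\theta\pm G\hat p/(2D)$ satisfy

$$|(\partial_\xi+i\nu\mp G)y_\pm|\le Ch(\xi).$$

For almost every $\Omega$ they belong to $H^1$ in $\xi$. Integrating from $\pm\infty$ gives

$$|y_\pm(\xi,\Omega)|\le C\int e^{-c|\Omega||\xi-s|}h(s)\,ds.$$

By dominated convergence, $\hat\theta=(y_++y_-)/2\to0$ in $L^2(d\Omega)$. Its inverse transform has the same differences and the same $\xi$-derivative as $\theta$, so the two differ by a constant.

On a half-line, the bound on $y_-$ has the extra term $e^{-G(\xi-\xi_0)}|y_-(\xi_0)|$. This also tends to zero in $L^2$, because $y_-(\xi_0)=2\hat\theta(\xi_0)-y_+(\xi_0)\in L^2$. ∎

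**The action.** Put $\delta=\sqrt{2\varepsilon/\mu}$, $p=\delta P$ and $t=\sqrt{2\varepsilon\mu}\,\xi$. A dot denotes $d/dt$. The Hamiltonian for $(\theta,P)$ is

$$K=\frac H{2\varepsilon}=\tfrac12\|P\|^2-\sum_nW(\phi_n)+Q(P,\phi),$$

which defines $Q$.

Given $B>0$, fix a smooth compactly supported function $\zeta$ with $\zeta(P)=P$ for $|P|\le B$. Replace every $P_n$ in $Q$ by $\zeta(P_n)$, and take $\delta\max|\zeta|\le1/2$. Solutions with $|P_n|\le B$ are unaffected. Each summand of $Q$ now vanishes with its gradient at the origin and has second derivatives that are uniformly $O(\delta)$. Thus $\nabla Q$ has Lipschitz constant $O(\delta)$ on $\ell^2\times\ell^2$.

For small $\delta$, $K$ is uniformly convex in $P$, and has the Legendre transform

$$L(v,\phi)=\max_P[P\cdot v-K]=\tfrac12\|v\|^2+\sum_nW(\phi_n)+R(v,\phi).\tag{5}$$

The maximizer solves $P+\nabla_PQ=v$ and is Lipschitz in $(v,\phi)$. Moreover $\nabla R=-\nabla Q$, evaluated at the maximizer. So $R$ and $\nabla R$ vanish at the origin, and $\nabla R$ has Lipschitz constant $O(\delta)$. The Euler–Lagrange equations of $L$ are Hamilton's equations,

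$$\dot\theta=P+\nabla_PQ,\qquad\dot P_n=J_{n-1}-J_n,\qquad J_n=W'(\phi_n)-\partial Q/\partial\phi_n.\tag{6}$$

The case $\omega=0$ is proved in Sec. III, so let $0<\omega<\pi/2$. At $\delta=0$, Eq. (5) is the imaginary-time Lagrangian of a current-carrying rotor chain. The saddle point we seek corresponds to the phase-slip "bounce", studied by scaling arguments and numerically in Ref. [18].

We first make the potential convex on every bond but one. Let $\sigma(x)=\sin x$ for $|x|\le\pi/2$, continued continuously with slope one. Define $V$ by $V(0)=0$ and $V'(\phi)=\sigma(\omega+\phi)-\sin\omega$. Then $V'$ is strictly increasing, $\phi V'(\phi)\ge c\phi^2$, and $|V'(\phi)|\le|\phi|$.

In (5) and (6), use $W_0=W$ on the *exceptional* bond $n=0$ and $W_n=V$ on the others. Fix a small $b>0$ such that $xW_n'(x)\ge cx^2$ for $|x|\le2b$ and all $n$.

Let $E$ be the Hilbert space of functions $\theta_n(t)$, modulo constants, with norm $\|\theta\|_E^2=\|\dot\theta\|_2^2+\|\phi\|_2^2$. Since $\|\dot\phi\|_2\le2\|\dot\theta\|_2$, we have $\sup|\phi|\le\|\theta\|_E$. Consider the $C^1$ functional

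$$I_0=T+U,\qquad T=\tfrac12\|\dot\theta\|_2^2,\qquad U=\int\sum_nW_n(\phi_n)\,dt.$$

**Lemma 2.** *For every $T_0$ there is $M$ such that $T(\theta)\le T_0$ and $\|I_0'(\theta)\|\le1$ imply $\|\theta\|_E<M$.*

*Proof.* Let $\alpha^2=\int\sum_{n\ne0}\phi_n^2\,dt$. Stretch $\theta$ by an integer factor $N$ on each half-lattice $n\ge1$ and $n\le0$, keeping $\theta_0,\theta_1$ fixed and interpolating linearly. The result $\tilde\theta$ has the same $\phi_0$, has $T\le NT_0$, and has $\alpha/\sqrt N$ in place of $\alpha$. Testing $I_0'(\theta)$ on $\theta-\tilde\theta$ gives

$$(c-N^{-1/2})\alpha^2-2\sqrt N\,T_0\le(1+\sqrt N)\sqrt{2T_0}+2\alpha.$$

For a large fixed $N$, this bounds $\alpha$.

Next let $\gamma=\|W'(\phi_0)\|_{L^2}$. Test $I_0'(\theta)$ on the function equal to $W'(\phi_0)$ at site 1 and zero elsewhere. Since $|W''|\le1$, we get $\gamma^2-\alpha\gamma\le C+\sqrt2\gamma$. This bounds $\gamma$, and therefore

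$$\int_{|\phi_0|\le2b}\phi_0^2\,dt\le C.\tag{7}$$

It remains to control the set where $\phi_0$ is large. For $n\ge1$ put $z_n=\theta_n-\theta_{1-n}$, so that $z_1=\phi_0$ and $z_{n+1}-z_n=\phi_n+\phi_{-n}$. Take the Fourier transform in $t$, with frequency $w$. Telescoping gives $|\hat z_1|^2\le2\|\hat z\|\,\|\hat z_{\cdot+1}-\hat z\|$ for almost every $w$. Multiplying by $|w|$ and integrating, we find

$$\iint\frac{|\phi_0(t)-\phi_0(s)|^2}{|t-s|^2}\,dt\,ds=C\int|w||\hat\phi_0|^2dw\le C\alpha\sqrt{T_0}.$$

The double integral does not increase when $\phi_0$ is replaced by the symmetric decreasing rearrangement of $|\phi_0|$ [19].

Let $2t_1$ and $2t_2$ be the measures of $\{|\phi_0|>2b\}$ and $\{|\phi_0|>b\}$. We may assume $t_2>0$. Restricting the rearranged integral to $0<t<t_1$, $s>t_2$ gives

$$b^2\log\frac{t_2}{t_2-t_1}\le C.$$

By (7), $t_2-t_1\le C$, and hence $t_2\le C$. Finally $|\phi_0|\le b+\sqrt{2t_2}\,\|\dot\phi_0\|_{L^2}\le C$. Together with (7), this bounds $\|\phi_0\|_{L^2}$. ∎

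**Construction of a solution.** Near zero, $I_0\ge c\|\theta\|_E^2$. On the other hand, consider the finitely supported profile with $\phi_0=2\pi$ and $\phi_1=\dots=\phi_N=-2\pi/N$. Its potential is at most $-2\pi\sin\omega+2\pi^2/N$, which is negative for large $N$. Switching it on, holding it long enough and switching it off gives $\theta^-\in E$ with $I_0(\theta^-)<0$. Let $c_0>0$ be the infimum, over paths from $0$ to $\theta^-$, of the maximum of $I_0$.

Take $M$ from Lemma 2 with $T_0=c_0+1$, and set $B=3M$. Using a cutoff in the norm as in Ref. [20], define

$$I=I_0+\chi(\|\theta\|_E^2)\int R(\dot\theta,\phi)\,dt,$$

where $\chi$ is smooth, compactly supported, and equal to one on $[0,M^2]$. Uniformly on $E$, the difference $I-I_0$ is $O(\delta)$. So are its gradient and its derivative under the dilation $\theta(t)\mapsto\theta(e^st)$ at $s=0$. For small $\delta$, $I$ has the same geometry, with minimax level $c_\delta=c_0+O(\delta)>0$.

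We use Jeanjean's scaling device [21]. The functional $(s,\theta)\mapsto I(\theta(e^s\cdot))$ is $C^1$ on $\mathbb R\times E$, as a change of variable shows. It has the same minimax level between $(0,0)$ and $(0,\theta^-)$. The minimax principle [22] provides points, at vanishing distance from any minimizing sequence of paths, where the value tends to this level and the derivative tends to zero.

Choose paths with $s=0$. We obtain $\theta^j$ with $I(\theta^j)\to c_\delta$, $I'(\theta^j)\to0$, and dilation derivative tending to zero. The dilation derivative of $I_0$ is $T-U$, so

$$2T(\theta^j)=c_0+O(\delta)+o(1).$$

Lemma 2 gives $\|\theta^j\|_E<M$ for large $j$. The cutoff $\chi$ is therefore inactive.

If $\sup|\phi^j|\le b$ along a subsequence, then $I'(\theta^j)\theta^j\ge c\|\theta^j\|_E^2$. This forces $\theta^j\to0$, contrary to $c_\delta>0$. After translations in $n$ and $t$, we may thus assume $|\phi_0^j(0)|\ge b$. Along a subsequence, the exceptional bond stays at a fixed place or escapes to infinity.

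Each $\phi_n^j$ is bounded in $H^1$. Each $P_n^j$ is bounded in $L^2$, and its derivative is the sum of a bounded sequence in $L^2$ and a null sequence in $H^{-1}$. Along a further subsequence, $\phi_n^j$ converges locally uniformly and $P_n^j$ converges in $L^2_{\rm loc}$. The terms of (6) are Lipschitz functions of finitely many variables, so we can pass to the limit.

We obtain a classical solution of the modified equations (6), with at most one exceptional bond, $\|\theta\|_E\le M$ and $\sup|\phi|\ge b$. It satisfies $\|P\|_2\le2M$ and $\|\dot P\|_2\le4M$. Hence $\sup|P|^2\le8M^2<B^2$, and the truncation $\zeta$ is inactive too.

**Return to the DNLSE.** We claim that, for small $\delta$, this solution has $|\omega+\phi_n|<\pi/2$ on every nonexceptional bond.

Otherwise, take $\delta\to0$, translate a violating point to the origin, and repeat the compactness argument. The limit lies in $E$, has at most one exceptional bond, and solves

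$$\ddot\phi_n=2J_n-J_{n+1}-J_{n-1},\qquad J_n=W_n'(\phi_n).$$

On some nonexceptional bond it has, say, $\omega+\phi\ge\pi/2$. The other sign is treated in the same way.

Since $\phi\in H^1(\ell^2)$, it attains a positive maximum over the nonexceptional bonds, at some $(n,t)$. There $J_n\ge1-\sin\omega=\max W'$. So $J_n(t)\ge J_m(t)$ for every $m$, including the exceptional bond. Since $\ddot\phi_n(t)\le0$, we must have $J_{n\pm1}(t)=J_n(t)$. The neighbor on the side away from the exceptional bond is then another maximum point. Iterating contradicts $\phi(t)\in\ell^2$, and the claim follows.

On this range $V=W$, so we have a nontrivial solution of (2). By Lemma 1 it is a rogue wave. ∎

## III. Multidimensional DNLSE

Waveguide bundles and optical lattices lead to the equation

$$i\partial_\xi\psi_n+\varepsilon\sum_{|m-n|=1}(\psi_m-\psi_n)+f(|\psi_n|^2)\psi_n=0,\qquad n\in\mathbb Z^d.\tag{8}$$

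We take the uniform background $\psi^0=ae^{if(a^2)\xi}$ and put $u=\psi/\psi^0$.

**Theorem 2.** *Let $d\ge1$. If $\mu<0$, there is no rogue wave for any $\varepsilon>0$. If $\mu>0$, there is $\varepsilon_0(f,a,d)>0$ such that, for every $\varepsilon<\varepsilon_0$ and every finite nonempty $S\subset\mathbb Z^d$, Eq. (8) has a rogue wave for which $u_n(0)$ is real, negative on $S$, and positive elsewhere.*

The gain is given by (4) with $D=2\varepsilon\sum_j(1-\cos\Omega_j)$. Baseband MI thus means $\mu>0$, and the two conditions again coincide.

*Proof.* Here $H=\sum_nF(p_n)-\varepsilon\sum_{\rm bonds}|u_m-u_n|^2$. For $\mu<0$, this is negative for every small nonzero $u-1\in\ell^2$. Conservation of $H$ excludes rogue waves as before.

Let $\mu>0$. The construction of (5) carries over, with $\phi$ indexed by bonds and $W=1-\cos\phi$. So does the half-line part of Lemma 1 when $2d\varepsilon<\mu$, since the second source is a sum of $d$ differences. Take $B=16d$.

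Now $L$ is $2\pi$-periodic in each bond variable. If $[\phi]$ denotes reduction to $[-\pi,\pi]$, then for small $\delta$

$$L(v,\phi)\asymp\|v\|^2+\|[\phi]\|^2.$$

In the spirit of Ref. [23], we minimize $\int_0^\infty L\,dt$ over $\theta\in H^1_{\rm loc}([0,\infty);\ell^2)$ with $\theta(0)=\pi\mathbf 1_S$. The infimum is finite.

Along a minimizing sequence, $\dot\theta^j$ converges weakly in $L^2(\ell^2)$ and each $\theta_n^j$ converges locally uniformly. By Fatou's lemma, the limit has $[\phi]\in L^2(\ell^2)$. For $P\in L^2(\ell^2)$ compactly supported in $(n,t)$, only finitely many summands of $Q$ are nonzero. Hence

$$\liminf_j\int L(\dot\theta^j,\phi^j)\,dt\ge\int[P\cdot\dot\theta-K(P,\phi)]\,dt.$$

The right side is continuous in $P\in L^2(\ell^2)$, so its supremum over these $P$ is $\int L(\dot\theta,\phi)\,dt$. The limit is therefore a minimizer, and solves Hamilton's equations.

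To bound $P$, add to one $\theta_n$ a ramp that goes linearly from $0$ to $\pm2\pi$ on $[t_0,t_0+1]$ and then stays constant. By periodicity, the action changes only on this interval. The first variation is $\pm2\pi P_n(t_0+1)$. The remainder is at most $4\pi^2(1+d)$, because $\nabla L$ has Lipschitz constant at most 2.

Minimality gives $|P_n(t)|\le2\pi(1+d)$ for $t\ge1$. Since $|\dot P_n|\le3d$, we have $|P_n|<16d$ for all $t\ge0$. The truncation is inactive, uniformly in $S$.

The function $\|[\phi(t)]\|$ lies in $H^1(0,\infty)$, so it tends to zero. For large $t$ we thus have $\phi=2\pi k+[\phi]$, where $|[\phi]|<\pi/2$ and $k$ is a fixed, finitely supported integer function on bonds. The circulation of $k$ around a plaquette is an integer of modulus less than one. So $k$ is the gradient of an integer function $m_n$. For $d\ge2$, $m$ is constant outside a cube, and we take this constant to be zero.

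For $d=1$ we must exclude different limits of $m$ at $\pm\infty$. Since $\|\theta(t)\|^2\le Ct$ for $t\ge1$, there is a site with $|\theta_n|\le1$ on each side of the support of $k$, within distance $O(t)$. If the limits differed, the sum of $[\phi]$ between these sites would have modulus at least $2\pi-2$. Then $\|[\phi(t)]\|^2\ge c/t$, which is not integrable.

Thus $m$ can be taken finitely supported in every dimension. Lemma 1, applied to $\theta-2\pi m$, gives $\|u-1\|\to0$ as $\xi\to+\infty$. Since $u(0)$ is real, $u(-\xi)=\bar u(\xi)$ extends the solution to a rogue wave. ∎

A rogue wave cannot have $u$ real at two distances, since two reflection symmetries would make it periodic. Sets $S$ that are not translates of each other therefore give waves that are not translates of each other.

## IV. Long-range DNLSE

In the waves above the phase changes by an amount of order one, while the intensity changes by $O(\sqrt\varepsilon)$. Tall waves occur in the lattice with exponentially decaying coupling [24],

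$$i\partial_\xi\psi_n+\varepsilon\sum_m\kappa_{n-m}(\psi_m-\psi_n)+f(|\psi_n|^2)\psi_n=0,\qquad\kappa_n=\frac{1-\lambda}{1+\lambda}\lambda^{|n|},\tag{9}$$

where $n\in\mathbb Z$ and $1/2\le\lambda<1$. The background is again uniform, and $\varepsilon$ need not be small.

**Theorem 3.** *Let $0<\varepsilon<2\mu$. Suppose that $F(r^2-1)-\varepsilon(r+1)^2$ has a simple zero $r_*>1$, and that*

$$\varepsilon(r-1)^2<F(r^2-1)<\varepsilon(r+1)^2\qquad(1<r<r_*).\tag{10}$$

*Then Eq. (9) has a rogue wave for every $\lambda$ close enough to 1, and $\sup|\psi|/a\to r_*$ as $\lambda\to1$.*

For the Kerr nonlinearity $f(s)=s$, we have $F=a^2p^2/2$. The hypotheses hold for all $\varepsilon<2a^2$, with

$$r_*=1+\sqrt{2\varepsilon}/a.$$

This exceeds 2 when $\varepsilon>a^2/2$, and approaches the Peregrine value 3 as $\varepsilon\to2a^2$.

For the saturable nonlinearity $f(s)=s/(1+s)$ with $a=1$, we have $2\mu=1/2$ and $F=p/2-\log(1+p/2)$. For $r>1$,

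$$F-\tfrac12(r-1)^2=r-1-\log\frac{1+r^2}2>0,\qquad\frac F{(r+1)^2}=\frac Fp\cdot\frac{r-1}{r+1}.$$

The last expression increases from 0 to $1/2$ with positive derivative. The hypotheses hold for all $\varepsilon<1/2$, and **every limiting height $r_*>1$ occurs.**

The gain is given by (4) with $D=\varepsilon A^2$, where

$$A(\Omega)^2=1-\hat\kappa(\Omega)=\frac{2\lambda(1-\cos\Omega)}{(1-\lambda)^2+2\lambda(1-\cos\Omega)}.$$

Baseband MI means $\mu>0$, and $\varepsilon<2\mu$ makes every nonzero sideband unstable. For $\mu<0$, the energy argument of Sec. III excludes rogue waves. We now prove Theorem 3.

**One site in a frozen background.** Consider $z=(\theta,p)\in\mathbb R^2$ with Hamiltonian $F(p)-\varepsilon|re^{i\theta}-1|^2$. Its equation is

$$\partial_\xi z=\Phi^0(z)=\big(F'(p)+\varepsilon(r^{-1}\cos\theta-1),\ 2\varepsilon r\sin\theta\big).$$

Let $z^*$ start at $(-\pi,r_*^2-1)$. Since the zero $r_*$ is simple, $\partial_\xi\theta^*(0)>0$. By (10), the zero-energy curve runs from this point to the origin through $-\pi<\theta<0$, where $\partial_\xi p<0$. The origin is a saddle because $\varepsilon<2\mu$. Hence $z^*(\xi)\to0$ exponentially.

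**The lattice equations.** Regard $A\ge0$ as a Fourier multiplier, and let $e$ be the unit vector at site 0. As $\lambda\to1$,

$$\kappa_0=\max_n\kappa_n\to0,\qquad\|Ae-e\|\to0.\tag{11}$$

We also have

$$|e^{ij\Omega}-1|^2/A^2\le w_j^2:=4+j^2(1-\lambda)^2/\lambda,\qquad\sup_\lambda\sum_j\kappa_jw_j^4<\infty.\tag{12}$$

Give functions on pairs of sites the squared norm $\frac12\sum_{n,m}\kappa_{n-m}\phi_{nm}^2$. For $X\in\ell^2$, define $(\Gamma X)_{n,n+j}$ by the multiplier $(e^{ij\Omega}-1)/A$. Then $\Gamma$ is an isometry, and $(\Gamma A\theta)_{nm}=\theta_m-\theta_n$.

With $X=A\theta$, $Z=(X,p)$ and $\phi=\Gamma X$, Eq. (9) reads $\partial_\xi Z=A\Phi(Z)$, where

$$(\Phi_1)_n=F'(p_n)+\varepsilon\sum_m\kappa_{n-m}\Big(\frac{r_m}{r_n}\cos\phi_{nm}-1\Big),\qquad\Phi_2=2\varepsilon\Gamma^*(r_nr_m\sin\phi_{nm}).$$

**Lemma 3.** *On the set $-1/2\le p_n\le r_*^2$, the derivative $\Phi'$ is bounded and Lipschitz, uniformly in $\lambda$. As $\lambda\to1$, uniformly for $z$ on the orbit $z^*$,*

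$$\Phi(zAe)=\Phi^0(z)e+o(1)|z|,$$

$$[\Phi'(zAe)-\Phi'(0)]Y=[(\Phi^0)'(z)-(\Phi^0)'(0)]Y_0\,e+o(1)\|Y\|.$$

*Proof.* Write $Y=(X,\Pi)$. By (12), the map $Y\mapsto((\Gamma X)_{nm},\Pi_n,\Pi_m)$ is uniformly bounded into both $L^2$ and $L^4$ with weights $\kappa_{n-m}$. The scalar functions in $\Phi$ have bounded first and second derivatives. The first assertion follows from Hölder's inequality, Jensen's inequality for the sum over $m$, and $\|\Gamma^*\|=1$.

By this assertion and (11), we may replace $zAe$ by $(\theta Ae,pe)$. At that point only site 0 and the pairs containing it differ from the background. We have

$$(\Phi_1)_0=\Phi^0_1(z)+O(\kappa_0|z|),\qquad(\Phi_1)_m=O(\kappa_m|z|)\ \ (m\ne0),\qquad\Phi_2=\Phi_2^0(z)Ae.$$

Since $\sum\kappa_m^2\le\kappa_0$, the first formula follows.

The difference of derivatives involves only the same site and pairs. By (12),

$$|(\Gamma X)_{0m}-(X_m-X_0)|\le w_m\|Ae-e\|\,\|X\|.$$

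Also $\sum\kappa_m|Y_m|^2\le\kappa_0\|Y\|^2$. We may thus replace $((\Gamma X)_{0m},\Pi_m)$ by $(-X_0,0)$, with error $o(1)\|Y\|$ in the $\kappa$-weighted norm.

The first component then has the stated value at site 0, up to $O(\kappa_0)\|Y\|$. On the other sites its norm is $O(\sqrt{\kappa_0})\|Y\|$. In the second component the current is a multiple of $\Gamma Ae$, which gives the stated coefficient times $Ae$. The second formula follows from (11). ∎

**Persistence.** For a number $A\in(0,1]$, consider on $\xi\ge0$ the system

$$\partial_\xi y=A\left[\begin{pmatrix}0&\mu-\varepsilon A^2/2\\2\varepsilon&0\end{pmatrix}y+g\right],\qquad y_1(0)=0.$$

The matrix is the symbol of $\Phi'(0)$. It is uniformly hyperbolic, and its stable direction is uniformly transverse to $y_1=0$. So there is a unique solution operator $\mathcal G(A):L^2\to H^1$, continuous in $A$. Rescaling $\xi$ by $A$ bounds it uniformly into $L^2$, and the equation then bounds it uniformly into $H^1$.

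Let $\mathcal G$ be the corresponding Fourier multiplier on the lattice. By Plancherel's theorem and dominated convergence, the operator $g\mapsto\mathcal G(ge)-(\mathcal G(1)g)e$ tends to zero in norm as $\lambda\to1$.

We seek $Z=z^*Ae+Y$, with $Y\in H^1(0,\infty;\ell^2\times\ell^2)$ and with the first component of $Y(0)$ equal to zero. Put $\Lambda(\xi)=(\Phi^0)'(z^*)-(\Phi^0)'(0)$. By Lemma 3, the equation becomes

$$Y-(\mathcal G(1)\Lambda Y_0)e=\mathcal N(Y).\tag{13}$$

Here $\mathcal N(0)=o(1)$ in $H^1$, and $\mathcal N$ has Lipschitz constant $o(1)+O(\rho)$ on the ball of small radius $\rho$.

The operator on the left is independent of $\lambda$. It is the identity minus a compact operator, since $\Lambda$ decays. An element of its kernel is supported at site 0 and is a decaying solution of $\partial_\xi y=(\Phi^0)'(z^*)y$ with $y_1(0)=0$. The Wronskian of this system is constant, so every decaying solution is a multiple of $\partial_\xi z^*$. As $\partial_\xi\theta^*(0)\ne0$, the kernel is trivial. The operator is therefore invertible, and the contraction principle solves (13) with $\|Y\|_{H^1}=o(1)$.

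Set $\theta=-\pi e+\int_0^\xi\Phi_1(Z)\,ds$. Then $A\theta=X$, and we have a solution of (9) with $h=\|p\|^2+\|X\|^2$ integrable.

For fixed $\lambda$, the proof of Lemma 1 applies with this $h$. Indeed, the first source is $O(h)$ in $\ell^1$. By the antisymmetry of the current and (12), the transform of the second is at most $C|\Omega|h\sum_j|j|\kappa_jw_j^2$. Thus $\|u-1\|\to0$ as $\xi\to+\infty$.

Since $u(0)$ is real, reflection gives a rogue wave. Finally $p=p^*e+o(1)$ uniformly, which gives the stated height. ∎

## V. Conclusions

We have proved that baseband MI is necessary and sufficient for rogue waves in the weakly coupled DNLSE, for any smooth nonlinearity and any nonmarginal plane wave. This establishes, for these lattices, the extension to nonintegrable models proposed in Ref. [4]. The nonexistence statement covers all rogue waves as defined here, with no assumption on their form. We also obtained infinite families in every dimension, and waves of large height for long-range coupling.

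The threshold in Theorem 1 depends on the background, and the marginal case $\mu\cos\omega=0$ is excluded. Like the Fokas–Lenells equation in Ref. [4], these lattices have no passband MI, so our results do not address that regime. Our constructions use the instability of the whole band, which leaves no channel for radiation. They do not decide whether exact rogue waves survive at stronger coupling, where part of the band is stable.
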